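\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A separation argument for noncentral sections]{A separation argument for noncentral sections and anti-concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the lower bound of Melbourne, Tkocz and Wyczesany on densities of sums of independent random vectors uniform on Euclidean balls. It consists in separating a point from a planar convex set and applying the Cauchy--Schwarz and AM--GM inequalities. The constant improves to the optimal order in the dimension. The same argument gives their sharp bound on noncentral sections of isotropic convex bodies, without localisation.
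\end{abstract}

\maketitle

\section{Introduction}

The \emph{concentration function} of a random vector $X$ in $\R^d$,
\[
Q_X(\lambda) = \sup_{x \in \R^d} \pp(|X-x| \leq \lambda), \qquad \lambda \geq 0,
\]
records the largest mass that $X$ puts on a Euclidean ball of radius $\lambda$. How fast it decays as independent summands are added is a classical question, studied by L\'evy, Kolmogorov and Rogozin, among others. Bobkov and Chistyakov \cite{BCh} approached it on the line through a pointwise lower bound on densities of sums of uniform random variables. Melbourne, Tkocz and Wyczesany \cite{MTW} proved such a bound in every dimension. They deduced from it an inequality for R\'enyi entropies and, by a separate method, found a sharp counterpart for even log-concave densities on the line.

The purpose of this note is to derive both density bounds from one elementary lemma. Throughout, $B_2^d$ is the closed Euclidean unit ball, $\omega_d$ is its volume, and
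\[
\alpha = \sqrt{(d+1)(d+2)}, \qquad \gamma_d = \frac{\alpha^d e^{-\alpha}}{d!}.
\]
A nonnegative function is \emph{log-concave} if its logarithm is concave, the value $-\infty$ being allowed. Log-concave densities are taken in their upper semicontinuous versions (see Remark \ref{rem:usc}).

\subsection{Densities and sections}

The main result is Theorem 1 of \cite{MTW}, with a larger constant.

\begin{theorem}\label{thm:main}
Let $d, n \geq 1$, let $U_1, \dots, U_n$ be independent and uniform on $B_2^d$, and let $a_1, \dots, a_n \in \R$ satisfy $\sum_{j=1}^n a_j^2 = 1$. Then the density $f$ of $\sum_{j=1}^n a_jU_j$ satisfies
\[
\inf_{x \in B_2^d} f(x) \geq \frac{\gamma_d}{\omega_d} \geq \frac{1}{5\sqrt{d+1}\,\omega_d}.
\]
\end{theorem}

A bound of this kind first appeared in \cite{BCh}, for $d=1$. K\"onig and Rudelson \cite{KR} obtained it for $d=1,2$, with $\frac1{17}$ and $\frac1{27}$ in place of $\gamma_1 = 0.211..$ and $\gamma_2 = 0.187..$. Their method was extended to all $d$ in \cite{MTW}, giving $\frac{1}{100\cdot 2^d}$ in place of $\gamma_d$. That proof expresses $f$ through the norm of a sum of random vectors uniform on the sphere in $\R^{d+2}$. It then invokes two estimates from \cite{KR} for this norm: a lower bound on the probability that it exceeds $1$, and a subgaussian tail bound.

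We need neither the formula nor the two estimates. All we use about the sum is that it is rotationally invariant and log-concave, with the same second moment as $U_1$. The resulting constant is optimal up to a factor tending to at most $\sqrt2$ as $d \to \infty$ (Section \ref{sec:reverse}).

For $d=1$, the same argument proves Theorem 2 of \cite{MTW}.

\begin{theorem}\label{thm:sqrt3}
Every even log-concave probability density $f$ on $\R$ with variance $\sigma^2$ satisfies
\[
\sigma f(\sigma\sqrt3) \geq \frac{1}{\sqrt2}e^{-\sqrt6},
\]
with equality for $f(x) = \frac12e^{-|x|}$.
\end{theorem}

In \cite{MTW}, the localisation method of Fradelizi and Gu\'edon \cite{FG} reduces this to a two-parameter family of densities, which is then treated by calculus. Jakimiuk, Murawski and Nayar \cite{JMN} have since found the sharp bound at every point of $[0,\sigma\sqrt3]$, using the same reduction. The argument below treats only the endpoint, but it involves no reduction and no optimisation.

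The geometric consequence drawn in \cite{MTW} follows. A symmetric convex body $K$ in $\R^d$ is \emph{isotropic} with constant $L_K$ if it has volume $1$ and $\int_K \langle x,\theta\rangle^2 \dd x = L_K^2$ for all unit vectors $\theta$.

\begin{corollary}\label{cor:sections}
If $K$ is such a body and $H$ is a hyperplane within distance $\sqrt3L_K$ of the origin, then $L_K\vol_{d-1}(K\cap H) \geq \frac{1}{\sqrt2}e^{-\sqrt6}$.
\end{corollary}

\subsection{R\'enyi entropy of smoothed sums}

For $1 < p \leq \infty$, let $p' = \frac{p}{p-1}$, with $\infty' = 1$. The \emph{R\'enyi entropy power} of a random vector $X$ in $\R^d$ with density $f_X$ is
\[
N_p(X) = \|f_X\|_p^{-2p'/d}.
\]
The next theorem was proved in \cite{MTW} with $A = 2^{d+7}$.

\begin{theorem}\label{thm:Renyi}
Let $1 < p \leq \infty$. Let $X_1, \dots, X_n, U_0, \dots, U_n$ be independent random vectors in $\R^d$, with each $U_j$ uniform on $B_2^d$, and put $S = \sum_{j=1}^n X_j$. If $\lambda_1, \dots, \lambda_n > 0$ and $\sum_{j=1}^n\lambda_j^2 = 1$, then
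\[
N_p(S+U_0) \geq \frac{1}{eA^{2p'/d}}\sum_{j=1}^n N_p(X_j+\lambda_jU_j),
\]
both for $A = 1/\gamma_d$ and for $A = 2^{d+1}$.
\end{theorem}

The case $p=\infty$ is an anti-concentration bound, because $N_\infty(X+\lambda U) = \omega_d^{2/d}\lambda^2Q_X(\lambda)^{-2/d}$ for $U$ uniform on $B_2^d$ and independent of $X$. As in \cite{MTW}, the proof of Theorem \ref{thm:Renyi} quotes the R\'enyi entropy power inequality. The first value of $A$ then comes from Theorem \ref{thm:main}. For the second, Markov's inequality is enough.

Sections \ref{sec:main}, \ref{sec:line} and \ref{sec:Renyi} prove the three theorems in turn. Section \ref{sec:reverse} bounds the best constant in Theorem \ref{thm:main} from above.

\section{Radial profiles: Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A separation argument}

We compare the radial profile of the density with the exponential function that has the same mass and second moment. Comparisons of log-concave tails with exponential ones are classical in reliability theory, see Barlow, Marshall and Proschan \cite{BMP} and Barlow and Marshall \cite{BM}. The function $R$ below is the usual quantile transform of that subject, see also van Zwet \cite{vZ}. For $d=1$, the lemma is a restatement of Theorem \ref{thm:sqrt3}, and it was noted in \cite{MTW} that this yields the case $d=1$ of Theorem \ref{thm:main}. We have not found the case $d \geq 2$, or the following proof, in the literature.

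\begin{lemma}\label{lm:key}
Let $q\colon [0,\infty) \to [0,\infty)$ be nonincreasing, upper semicontinuous and log-concave, with
\begin{equation}\label{eq:moments}
\int_0^\infty kr^{k-1}q(r) \dd r = 1 \qquad \text{for } k = d \text{ and } k = d+2.
\end{equation}
Then $q(1) \geq \gamma_d$.
\end{lemma}

\begin{proof}
Let $g(t) = \alpha^de^{-\alpha t}/d!$ for $t \in \R$, so that $g(1) = \gamma_d$. Let $\mu$ be the measure on $\R$ with density $-g'$. Then $\mu\{g \leq s\} = s$ for all $s \geq 0$. With $t_+ = \max\{t,0\}$, the choice of $\alpha$ gives
\begin{equation}\label{eq:exp}
\int_\R t_+^k \dd\mu(t) = \frac{k!\,\alpha^{d-k}}{d!} = 1 \qquad \text{for } k = d \text{ and } k = d+2.
\end{equation}
On the half-line $I = \{g \leq q(0)\}$, define
\[
R(t) = \max\{r \geq 0 : q(r) \geq g(t)\}, \qquad m_k = \int_I R^k \dd\mu,
\]
where $R^0 = 1$. The maximum exists because $q$ is upper semicontinuous and tends to $0$. Since $\mu\{R \geq r\} = \mu\{g \leq q(r)\} = q(r)$, assumption \eqref{eq:moments} says that $m_d = m_{d+2} = 1$. The lower moments are finite, as $\mu(I) = q(0)$. By the Cauchy--Schwarz inequality, $m_{d+1}^2 \leq m_dm_{d+2}$ and $m_d^2 \leq m_{d-1}m_{d+1}$. Hence
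\begin{equation}\label{eq:signs}
m_{d+1} \leq 1 \leq m_{d-1}.
\end{equation}

Suppose that $q(1) < g(1)$. Then the point $(1,1)$ lies outside the set
\[
C = \{(t,r) \in \R\times[0,\infty) : q(r) \geq g(t)\}.
\]
This set is closed, and it is convex because $\log q$ is concave and $\log g$ is affine. So there are $a, b \in \R$ such that
\[
a(r-1) < b(t-1) \qquad \text{for all } (t,r) \in C.
\]
Taking $r=0$ and $t \to \infty$ shows that $b \geq 0$. Now let $k \in \{d, d+2\}$. Put $r = R(t)$, multiply by $R(t)^{k-1}$ and integrate over $I$. As $R > 0$ on a set of positive measure, the inequality stays strict:
\[
a(1-m_{k-1}) < b\left(\int_I tR^{k-1} \dd\mu - m_{k-1}\right) \leq b(1-m_{k-1}).
\]
The second step is the AM--GM inequality $tR^{k-1} \leq \frac1k t_+^k + \frac{k-1}{k}R^k$, combined with \eqref{eq:exp} and $m_k=1$. Thus $1-m_{d-1}$ and $1-m_{d+1}$ are both nonzero, and both have the sign of $b-a$. This contradicts \eqref{eq:signs}.
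\end{proof}

\subsection{The density of the sum}

We use the classical fact that a convolution of log-concave densities on $\R^d$ is log-concave (Pr\'ekopa \cite{Pre}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that all the $a_j$ are nonzero. The density $f$ is log-concave and invariant under orthogonal maps. It equals $\omega_d^{-1}\mathbf{1}_{B_2^d}$ if $n=1$, and it is continuous if $n \geq 2$. Hence $\omega_df(x) = q(|x|)$, where $q$ is upper semicontinuous and log-concave. Moreover, $q$ is nonincreasing, since $f$ is even and log-concave on each line through the origin. In polar coordinates,
\[
d\int_0^\infty r^{d-1}q(r) \dd r = 1, \qquad
d\int_0^\infty r^{d+1}q(r) \dd r = \E\Big|\sum_{j=1}^n a_jU_j\Big|^2 = \E|U_1|^2 = \frac{d}{d+2}.
\]
This is \eqref{eq:moments}, so Lemma \ref{lm:key} gives $\omega_df(x) \geq q(1) \geq \gamma_d$ for $|x| \leq 1$.

For the numerical bound, put $\ell = d+1$. Since $\ell \leq \alpha \leq \ell+\frac12$ and $\ell! \leq e\sqrt{\ell}\,(\ell/e)^\ell$,
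\[
\gamma_d \geq e^{-1/2}\frac{(\ell/e)^\ell}{\ell!} \geq \frac{e^{-3/2}}{\sqrt{\ell}} > \frac{1}{5\sqrt{d+1}}. \qedhere
\]
\end{proof}

\section{Even log-concave densities: Proofs of Theorem \ref{thm:sqrt3} and Corollary \ref{cor:sections}}\label{sec:line}

\subsection{Proof of Theorem \ref{thm:sqrt3}}

The function $q(r) = 2\sqrt3\,\sigma f(\sqrt3\,\sigma r)$ is nonincreasing, upper semicontinuous and log-concave on $[0,\infty)$, and
\[
\int_0^\infty q(r) \dd r = \int_0^\infty 3r^2q(r) \dd r = 1.
\]
Lemma \ref{lm:key} with $d=1$ gives $2\sqrt3\,\sigma f(\sigma\sqrt3) \geq \sqrt6e^{-\sqrt6}$, which is the claim. For $f(x) = \frac12e^{-|x|}$ we have $\sigma = \sqrt2$, and equality holds. \qed

\begin{remark}\label{rem:usc}
The semicontinuity convention in Theorem \ref{thm:sqrt3} matters only for the uniform distribution, for which the statement requires it. Indeed, log-concave versions of a density can differ only at the endpoints of the support. If $\sigma\sqrt3$ is such an endpoint, then $R \leq 1$ in the proof of Lemma \ref{lm:key}. Then $m_1 = m_3$ forces $R \in \{0,1\}$ almost everywhere, so $q$ is constant on $(0,1]$.
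\end{remark}

\subsection{Proof of Corollary \ref{cor:sections}}

We follow \cite{MTW}. Let $\theta$ be a unit normal to $H$. The function $f(t) = \vol_{d-1}(K\cap(t\theta+\theta^\perp))$ is an even probability density with variance $L_K^2$. It is log-concave by the Brunn--Minkowski inequality and upper semicontinuous because $K$ is compact. For $|t| \leq \sqrt3L_K$ we have $f(t) \geq f(\sqrt3L_K)$, and Theorem \ref{thm:sqrt3} applies. \qed

\section{Smoothing: Proof of Theorem \ref{thm:Renyi}}\label{sec:Renyi}

The entropy power inequality is used in the following form.

\begin{theorem}[Bobkov--Chistyakov, \cite{BCh-Renyi}, and \cite{BCh-max} for $p=\infty$]\label{thm:EPI}
If $1 < p \leq \infty$ and $Z_1, \dots, Z_n$ are independent random vectors in $\R^d$ with densities, then
\[
N_p(Z_1+\dots+Z_n) \geq \frac1e\sum_{j=1}^n N_p(Z_j).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Renyi}]
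Let $Y = \sum_{j=1}^n\lambda_jU_j$. By Theorem \ref{thm:EPI} with $Z_j = X_j+\lambda_jU_j$, it suffices to show that
\begin{equation}\label{eq:norms}
\|f_{S+U_0}\|_p \leq A\|f_{S+Y}\|_p.
\end{equation}
For $A = 1/\gamma_d$, we argue as in \cite{MTW}. Theorem \ref{thm:main} says that $f_{U_0} \leq Af_Y$ pointwise, and convolving with the law of $S$ gives \eqref{eq:norms}.

For $A = 2^{d+1}$, we smooth $Y$ once more. If $|x| \leq 1$, then $\E|x-Y|^2 = |x|^2+\E|Y|^2 \leq 2$. By Markov's inequality,
\[
f_{Y+2U_0}(x) = \frac{\pp(|x-Y| \leq 2)}{2^d\omega_d} \geq \frac{1}{2^{d+1}\omega_d}.
\]
Thus $f_{U_0} \leq Af_{Y+2U_0}$ pointwise. Convolving with the law of $S$, we get
\[
\|f_{S+U_0}\|_p \leq A\|f_{S+Y+2U_0}\|_p \leq A\|f_{S+Y}\|_p,
\]
since convolution with a probability measure does not increase the $L_p$ norm.
\end{proof}

\section{A reverse bound}\label{sec:reverse}

Lemma \ref{lm:key} is sharp for every $d$, because $q = g$ satisfies its assumptions. For sums of uniforms, little is lost.

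Let $c_d$ be the largest constant such that $f \geq c_d$ on $B_2^d$ for all densities $f$ in Theorem \ref{thm:main}. Take $a_j = n^{-1/2}$ and let $n \to \infty$. By the central limit theorem, a centred Gaussian vector $G$ with covariance $\frac{1}{d+2}\mathrm{Id}$ satisfies $\pp(G \in D) \geq c_d\vol_d(D)$ for every ball $D \subset B_2^d$. Its density is continuous, so it is at least $c_d$ on the unit sphere. With $s = \frac d2+1$, Stirling's bound $\Gamma(s) \geq \sqrt{2\pi}\,s^{s-1/2}e^{-s}$ gives
\[
\gamma_d \leq \omega_dc_d \leq \frac{s^{s-1}e^{-s}}{\Gamma(s)} \leq \frac{1}{\sqrt{\pi(d+2)}}.
\]
Since $\alpha-d$ is bounded, Stirling's formula also gives $\gamma_d \sim (2\pi d)^{-1/2}$. The ratio of the upper bound to the lower bound therefore tends to $\sqrt2$.

\end{document}
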